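# Spacelike mean curvature flow in a timelike cone: all contact angles, all dimensions, and the necessity of convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambert proved that spacelike mean curvature flow meeting a convex timelike cone perpendicularly exists for all time. We prove the converse: every smooth non-convex timelike cone carries smooth spacelike data whose flow becomes lightlike in finite time. We also extend his theorem to arbitrary, possibly variable, contact angles in every dimension, for convex cones that are strictly convex on the support of the angle function. No mean convexity is assumed. The sign of one constant decides whether the flow approaches an expander, converges to a maximal hypersurface, or collapses to the vertex. The same gradient estimate gives convergence to translators in Lorentzian cylinders of every dimension.

## 1. Introduction

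### The problem

Let $n\ge2$ and let $\mathbb H^n\subset\mathbb R^{n+1}_1$ be the future unit hyperboloid, with metric $\sigma$ and connection $D$. Let $\Omega\subset\mathbb H^n$ be a bounded connected smooth domain, with outward unit normal $\gamma$ and second fundamental form $\mathrm{II}=D\gamma$. The timelike cone $\Sigma=\{\rho x:\rho>0,\ x\in\partial\Omega\}$ is convex exactly when $\mathrm{II}\ge0$.

As in [L1, KLS], we write hypersurfaces as radial graphs $M=\{e^{u(x)}x:x\in\overline\Omega\}$. Put
$$W=1-|Du|^2,\qquad a^{ij}=\sigma^{ij}+\frac{u^iu^j}{W},$$
$$Q[u]=a^{ij}D_{ij}u=\sqrt W\operatorname{div}\frac{Du}{\sqrt W}=\Delta u-\tfrac12\langle Du,D\log W\rangle .$$
The graph is spacelike when $W>0$. Its future unit normal is $\nu=(x+Du)/\sqrt W$, and its mean curvature is $H=e^{-u}(Q[u]+n)/\sqrt W$.

Let $\alpha\in C^\infty(\partial\Omega)$ and let $\mu$ be the outward unit normal of $\Sigma$. Mean curvature flow with boundary on $\Sigma$ and $\langle\nu,\mu\rangle=\alpha$ is the case $k=1$ of
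$$e^{2ku}u_t=Q[u]+kn\ \text{ in }\Omega,\qquad D_\gamma u=\alpha\sqrt W\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0.\tag{$P_k$}$$
The case $k=0$ is mean curvature flow of graphs in the Lorentzian cylinder $\overline\Omega\times\mathbb R$. Both problems make sense on any compact connected Riemannian manifold $\overline\Omega$ with boundary.

Call a function *admissible* if it is smooth on $\overline\Omega$, has gradient of length less than $1$, and satisfies the boundary condition. We always take $u_0$ admissible, and write $T$ for the maximal existence time of the spacelike solution.

### Previous results

* **Perpendicular contact, all $n$.** For convex cones and $\alpha=0$, Lambert [L1] proved that $T=\infty$. He showed that the rescaled flow converges to a hyperboloid in $C^1$, and smoothly in the interior along a sequence of times.
* **Constant angle, $n=2$.** Klingenberg, Lambert and Scheuer [KLS] proved long-time existence and convergence to an expander for strictly convex cones and strictly mean convex data. They also treat spacelike cones, which are not considered here.
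* **Cylinders, $n=2$.** Lambert [L2] proved convergence to a translator over strictly convex planar domains. He points out that the key boundary lemma of the all-dimensional claim in [GLW] is incorrect, and he raises the case $n\ge3$ as a problem.
* **Singularities.** The paper [L3] has a singular example in $\mathbb R^2_1$, in which the boundary escapes to infinity along an asymptotically null barrier.
* **The elliptic problem.** Maniscalco [M1] solved the prescribed mean curvature problem over convex Euclidean domains with $\alpha=0$. The sequel [M2], of which I have seen only excerpts, concerns non-zero capillary data. I claim no priority for stationary problems over Euclidean domains.

### New results

Our hypothesis for existence is
$$\mathrm{II}\ge0\ \text{ on }\partial\Omega,\qquad \mathrm{II}>0\ \text{ on }\operatorname{supp}\alpha.\tag{C}$$
It holds for every convex cone when $\alpha=0$, and for every $\alpha$ when the cone is strictly convex.

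**Theorem 1.** *Let $\Omega\subset\mathbb H^n$, $n\ge2$, and assume (C). There is a unique $\Lambda\in\mathbb R$ for which $Q[w]+n=\Lambda$ has an admissible solution, and this solution $w$ is unique up to an additive constant. For every admissible $u_0$, the solution of $(P_1)$ satisfies $\inf_{\overline\Omega\times[0,T)}W>0$. Moreover:*

1. *If $\Lambda>0$, then $T=\infty$. The expander equation $Q[w_+]+n=e^{2w_+}$ has a unique admissible solution. There are $t_0\in\mathbb R$ and $\delta>0$ such that, as $t\to\infty$,*
$$u=w_++\tfrac12\log\big(2(t+t_0)\big)+O(t^{-1-\delta})\quad\text{in every }C^l(\overline\Omega).$$
2. *If $\Lambda=0$, then $T=\infty$, and $u$ converges exponentially in every $C^l(\overline\Omega)$ to $w+\mathrm{const}$, a maximal hypersurface.*
3. *If $\Lambda<0$, then $T<\infty$ and the flow contracts to the vertex. As $t\to T$, the functions $u-\frac12\log(2(T-t))$ stay bounded in every $C^l(\overline\Omega)$. Every subsequential limit is an admissible solution of the shrinker equation $Q[w_-]+n=-e^{2w_-}$.*

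*We have $\Lambda>0$ if $\int_{\partial\Omega}\alpha>-n|\Omega|$, or if some admissible graph is strictly mean convex. If $\Omega$ is a ball of radius $R$ and $\alpha$ is constant, then $\Lambda$ has the sign of $\alpha+\sinh R$.*

For $\alpha=0$ we have $w_+=\frac12\log n$. Thus the position vector satisfies $-\langle X,X\rangle=2n(t+t_0)+O(t^{-\delta})$, smoothly up to the boundary. Theorem 1 therefore contains the main theorems of [L1]. From the timelike case of [KLS] it removes three restrictions: dimension two, constant angle, and mean convexity.

The next theorem shows that convexity cannot be dropped, for any angle.

**Theorem 2.** *Suppose $\mathrm{II}$ has a negative eigenvalue at some point. Let $\alpha\in C^\infty(\partial\Omega)$ and $k\in\{0,1\}$ be arbitrary. Then there are $\eta_0>0$ and a function $\varphi$, which is a uniform limit of admissible functions, with the following property. If $u_0$ is admissible and $\|u_0-\varphi\|_\infty<\eta_0$, then*
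$$T\le\|u_0-\varphi\|_\infty,\qquad \sup_{\overline\Omega\times[0,T)}|u|<\infty,\qquad \inf_{\overline\Omega\times[0,T)}W=0 .$$

So spacelikeness is lost in arbitrarily short time, in a compact region away from the vertex. This happens for a non-empty $C^0$-open set of admissible data.

**Corollary 3.** *The perpendicular flow in $\Sigma$ exists for all time for all admissible initial data if and only if $\Sigma$ is convex.*

We also answer the question in [L2].

**Theorem 4.** *Let $\overline\Omega$ be a compact connected Riemannian manifold with boundary, of dimension $n\ge2$, satisfying (C). Every solution of $(P_0)$ exists for all time, and $u-\lambda t$ converges exponentially in every $C^l(\overline\Omega)$ to an admissible solution of $Q[w]=\lambda$. The number $\lambda$ is unique, and $w$ is unique up to an additive constant.*

Two matters are not settled here. One is the case of a convex boundary on which $\mathrm{II}$ degenerates somewhere in $\operatorname{supp}\alpha$. The other is uniqueness of the limit in Theorem 1(3).

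### Methods

The proofs in [KLS, L2] follow Altschuler and Wu [AW]. They recover the normal second derivative at the boundary from a bound on $H$, which requires $n=2$. Lambert [L2, §4] suggested a tangential gradient quantity for higher dimensions, and observed that its error terms are too large.

We measure the tangential gradient in the metric of $\partial\Omega$ itself, rather than that of the parallel hypersurfaces. The leading errors then cancel. Strict convexity also confines the argument to a layer of width comparable to $\min W$, where an explicit auxiliary function absorbs the remaining errors. No bound on $H$ is needed.

Theorem 2 uses $C^1$ barriers that change causal type. They play the role of the catenoid-type barriers in the non-existence theorems of Finn [F] and Jenkins–Serrin [JS].

## 2. Preliminaries

Except in the proof of Theorem 1, $\overline\Omega$ is any compact connected Riemannian manifold with boundary, regarded as a domain in a larger manifold. Near $\partial\Omega$ we use Fermi coordinates $(x',d)$, with $d>0$ inside. Functions on $\partial\Omega$ are extended independently of $d$. The tangential gradient on $\partial\Omega$ is $D^\top$.

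The boundary condition is equivalent to
$$D_\gamma u=\beta\sqrt{1-|D^\top u|^2},\qquad \beta=\frac{\alpha}{\sqrt{1+\alpha^2}}\in(-1,1).\tag{2.1}$$
A spacelike function is $1$-Lipschitz for the intrinsic distance of $\overline\Omega$, so its oscillation is at most the diameter.

We use the following standard facts about quasilinear oblique problems ([Li, Chapters VIII and XIII]; they are used in the same way in [KLS, L2]).

* Admissible data have a unique maximal solution. It is $C^{2,1}$ up to $t=0$ and smooth for $t>0$.
* On a time interval where $|u|$ and $1/W$ are bounded, the problem is uniformly parabolic and oblique. All derivatives are then bounded, in terms of those bounds, after any fixed positive time. The same holds if a constant is added to the expression for $u_t$.
* Consequently, if $T<\infty$, then $u$ is unbounded or $\inf W=0$.

**Lemma 5.** *If $u,w$ are admissible and $u-w$ has a maximum at $x\in\overline\Omega$, then $Q[u](x)\le Q[w](x)$.*

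*Proof.* We have $Du=Dw$ at $x$. At a boundary point this holds because the tangential gradients agree, and (2.1) then determines the normal derivatives. At a maximum with vanishing gradient the Hessian is non-positive, also on the boundary. ∎

In particular, let $u$ solve $(P_k)$ and let $w$ be admissible. The function $\max(u(\cdot,t)-w)$ is locally Lipschitz in $t$, and for almost every $t$
$$\frac d{dt}\max(u-w)\le e^{-2ku}(Q[w]+kn)\quad\text{at a maximum point}.\tag{2.2}$$
The reverse inequality holds for the minimum.

**Lemma 6.** *Let $z$ be a smooth solution on $\overline\Omega\times[0,\infty)$ of a uniformly parabolic problem*
$$z_t=A^{ij}D_{ij}z+B^iD_iz,\qquad D_\gamma z=\langle Y,D^\top z\rangle\ \text{ on }\partial\Omega,$$
*whose coefficients are bounded with all their derivatives. Then $z$ converges exponentially to a constant in every $C^l(\overline\Omega)$, with an exponent independent of $l$.*

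*Proof.* The maximum of $z$ is non-increasing and the minimum is non-decreasing. We claim that the oscillation contracts by a fixed factor on each unit time interval.

Otherwise, translate in time and normalise to get solutions with values in $[0,1]$ whose oscillation at time $1$ tends to $1$. By Schauder estimates, a subsequence converges to a solution of a problem of the same kind for $0<t\le1$. The limit attains both $0$ and $1$ at time $1$. This contradicts the strong maximum principle and the Hopf lemma.

So the oscillation decays exponentially, and Schauder estimates give the same decay for the derivatives. ∎

The matrix $(a^{ij})$ is the inverse of $g=\sigma-du\otimes du$. Write $\langle\cdot,\cdot\rangle_a$ and $|\cdot|_a$ for the associated inner product and norm on covariant tensors. For a solution $u$, put $f=Q[u]+kn$ and
$$\mathcal L_0=a^{ij}D_{ij}-e^{2ku}\partial_t,\qquad \mathcal L=\mathcal L_0-\langle D\log W,D\,\cdot\,\rangle_a .$$
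The spatial part of $\mathcal L$ is the linearisation of $Q$, because
$$\frac{\partial a^{ij}}{\partial u_l}D_{ij}u=-a^{lj}D_j\log W .$$

## 3. The gradient estimate

**Proposition 7.** *Under (C), every solution of $(P_k)$, $k\in\{0,1\}$, satisfies $W\ge c$ on $\overline\Omega\times[0,T)$, where $c>0$ depends only on $\Omega,\alpha,u_0$.*

Fix $T'<T$. No constant in this section depends on $T'$.

### 3.1 Reduction to the support of $\alpha$

This step uses an exponential height weight, an idea of Bartnik [B].

**Lemma 8.** *There is $c_1>0$ such that*
$$\min_{\overline\Omega\times[0,T']}W\ \ge\ c_1\min\Big\{1,\ \inf_{\operatorname{supp}\alpha\times[0,T']}W\Big\}.$$

*Proof.* Let
$$\zeta(x,\bar x,t)=u(\bar x,t)-u_0(\bar x)-u(x,t)+C_0 .$$
By the oscillation bound we can fix $C_0$ so that $0\le\zeta\le 2C_0$. For a constant $K>0$ chosen below, let $(x,\bar x,t)$ minimise
$$\log W(x,t)-e^{K\zeta}$$
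on $\overline\Omega\times\overline\Omega\times[0,T']$. Since $\zeta$ is bounded, it suffices to bound $W(x,t)$ from below when $t>0$, $x\notin\operatorname{supp}\alpha$ and $W(x,t)\le\frac12$.

If $x\in\partial\Omega$, then $D_\gamma u=0$ on the boundary near $x$. Hence $D_\gamma\zeta=0$ and $D_\gamma W=2\,\mathrm{II}(Du,Du)\ge0$. The outward derivative at a minimum is non-positive, so it vanishes. Thus in all cases, differentiating in $(x,t)$,
$$D\log W=-Ke^{K\zeta}Du,\qquad \mathcal L_0(\log W-e^{K\zeta})\ge0.\tag{3.1}$$

Differentiating the equation and commuting derivatives gives
$$\mathcal L(Du)=2kf\,Du+\mathrm{Ric}(Du).$$
The part $u^iu^j/W$ of $a^{ij}$ contributes no curvature term, by antisymmetry of the curvature tensor. Therefore
$$W\mathcal L_0\log W=\mathcal LW=-2a^{ij}\sigma^{lm}D_{il}u\,D_{jm}u-4kf|Du|^2-2\,\mathrm{Ric}(Du,Du).$$

Take an orthonormal frame with $e_1=Du/|Du|$. By (3.1), $D_{11}u=\frac12Ke^{K\zeta}W>0$, so $f\ge\sum_{i>1}D_{ii}u$. It follows that
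$$\mathcal LW\le-2\sum_{i>1}\big((D_{ii}u)^2+2k|Du|^2D_{ii}u\big)+C\le C_1,$$
with $C_1>0$ independent of $K$.

The point $\bar x$ maximises $u(\cdot,t)-u_0$. Lemma 5 and the oscillation bound give $e^{2ku(x,t)}u_t(\bar x,t)\le C_2$ for some $C_2>0$. Hence
$$\mathcal L_0\zeta=kn-e^{2ku(x,t)}u_t(\bar x,t)\ge-C_2 .$$
Also $|D\zeta|_a^2=|Du|^2/W\ge1/(2W)$. So (3.1) yields
$$0\le\frac{C_1}W-Ke^{K\zeta}\Big(\frac K{2W}-C_2\Big).$$
With $K^2=4C_1$, this gives $W\ge K/(4C_2)$. ∎

### 3.2 The boundary layer

**Lemma 9.** *For every $N\ge1$ there is $\varepsilon_0>0$ with the following property. If $0<\varepsilon<\varepsilon_0$ and $W\ge\varepsilon^2$ on $\overline\Omega\times[0,T']$, then*
$$(1+\alpha^2)W>N\varepsilon^2\quad\text{on }\operatorname{supp}\alpha\times[0,T'].$$

*Proof.* Suppose the conclusion fails at $(x_0,t_0)$. Constants may depend on $N$, but not on $\varepsilon$ or $(x_0,t_0)$.

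Indices $A,B$ run from $1$ to $n-1$, and $x^n=d$. We write $u_m=\partial_mu$ and treat these coordinate derivatives as scalar functions. Let $\hat\sigma$ be the metric of $\partial\Omega$, and define
$$q=\partial_du,\qquad Z=1-\hat\sigma^{AB}(x')u_Au_B .$$
These do not depend on the coordinates chosen on $\partial\Omega$. On the boundary, $Z=(1+\alpha^2)W$ and $q=-\beta\sqrt Z$. In general
$$Z=W+q^2+d\,E^{AB}u_Au_B,\qquad E^{AB}=\frac{\sigma^{AB}-\hat\sigma^{AB}}d.\tag{3.2}$$
The tensor $E$ is smooth and equals $2\,\mathrm{II}^{AB}$ at $d=0$. By (C), $E\ge c\,\hat\sigma^{-1}$ on $U=\overline\Omega\cap\overline B_\rho(x_0)$, for fixed small $c,\rho>0$.

Consider the compact set
$$\mathcal R=\{(x,t)\in U\times[0,T']:Z\le(N+1)\varepsilon^2\}.$$
On $U$, (3.2) gives $Z\ge W+q^2+cd(1-Z)$. So for small $\varepsilon$ the set $\mathcal R$ does not meet $\{t=0\}$, and on $\mathcal R$
$$\varepsilon^2\le W\le Z\le C\varepsilon^2,\qquad|q|\le C\varepsilon,\qquad d\le C\varepsilon^2.\tag{3.3}$$

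**Step 1: the cancellation.** Put $h=|D^2u|_a$. We have $|f|\le C(1+h)$ and $\sigma^{-1}\le a\le\varepsilon^{-2}\sigma^{-1}$. Differentiate the equation with respect to $x^m$. Since $a=(\sigma-du\otimes du)^{-1}$,
$$\mathcal Lu_m=2kfu_m+\langle\partial_m\sigma,D^2u\rangle_a+a^{ij}(\partial_m\Gamma^l_{ij})u_l.\tag{3.4}$$
Taking $m=n$ gives
$$|\mathcal Lq|\le C\varepsilon^{-2}(1+h).\tag{3.5}$$

Now fix a point of $\mathcal R$. Choose $x'$ to be $\hat\sigma$-normal coordinates centred at its foot point, rotated so that $u_A=0$ at the point for $A\ge2$. Along the $x^1$-axis of $\partial\Omega$ we have $\hat\sigma_{11}=\hat\sigma^{11}=1$. Hence, at the point,
$$\partial_A\sigma_{ij}=O(d),\qquad\partial_1\partial_1\sigma_{11}=O(d),\qquad\partial_1\partial_1\hat\sigma^{11}=0,$$
$$u^A=O(d)\ \ (A\ge2),\qquad u^n=q .$$

For $m=1$, the second term on the right of (3.4) is therefore $O(d\varepsilon^{-2}h)=O(h)$. For the third term,
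$$u^iu^j(\partial_1\Gamma^l_{ij})u_l=\tfrac12u^iu^ju^l\,\partial_1\partial_l\sigma_{ij}+O(d)=O(d+|q|)=O(\varepsilon).$$
Thus $|\mathcal Lu_1|\le C(h+\varepsilon^{-1})$.

The first derivatives of the functions $\hat\sigma^{AB}$ vanish at the point, so
$$-\mathcal LZ=2\sum_A|Du_A|_a^2+2u_1\mathcal Lu_1+u_1^2\,a^{AB}\partial_A\partial_B\hat\sigma^{11}.$$
The last term is $O(1+d/W)=O(1)$. We conclude that
$$\mathcal LZ=-2\sum_A|Du_A|_a^2+O(h+\varepsilon^{-1}).\tag{3.6}$$

**Step 2: rescaling.** Set $L=\varepsilon^4\mathcal L$ and $\|\cdot\|=\varepsilon^2|\cdot|_a$ on covectors. The chain rule reads $L\,F(v)=F'Lv+F''\|Dv\|^2$. Define
$$z=\frac Z{\varepsilon^2},\qquad y=\frac d{\varepsilon^2},\qquad P=\frac q\varepsilon+\beta\sqrt z .$$
These are bounded on $\mathcal R$ by (3.3). Moreover $z\ge1$, and $P=0$ on $\partial\Omega$. At the chosen point put
$$R=1+\varepsilon h,\qquad G^2=\sum_A\|D(u_A/\varepsilon)\|^2,\qquad\Pi=\|DP\|,\qquad J=G^2+\|Dz\|^2 .$$

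The vector $Du$ has $g$-length at most $\sqrt W$. So $|DW|_a\le2h\sqrt W$, and $\|D\log W\|\le2R$. Consequently any function $\psi(x)$ with bounded $C^2$ norm satisfies
$$\|D\psi\|\le C\varepsilon,\qquad|L\psi|\le C\varepsilon R.\tag{3.7}$$
We have $\|Dy\|^2=1+q^2/W$. Together with (3.5) and (3.6), this gives
$$1\le\|Dy\|\le C,\qquad|Ly|+|L(q/\varepsilon)|\le CR,\qquad Lz=-2G^2+O(\varepsilon R).\tag{3.8}$$

Next we bound $R$. By the formula for $a^{ij}$,
$$h^2=\sigma^{lm}\big\langle D^2u(\partial_l,\cdot),D^2u(\partial_m,\cdot)\big\rangle_a+\frac{|DW|_a^2}{4W}.$$
The covector $D^2u(\partial_m,\cdot)-Du_m$ is bounded with respect to $\sigma$, so its $a$-norm is $O(1/\varepsilon)$. Hence
$$R\le C\big(1+G+\|D(q/\varepsilon)\|+\|D(W/\varepsilon^2)\|\big).$$
Differentiating the identities
$$q/\varepsilon=P-\beta\sqrt z,\qquad W/\varepsilon^2=z-(q/\varepsilon)^2-yE^{AB}u_Au_B,$$
we obtain
$$R\le C(1+G+\Pi+\|Dz\|)\le C(1+\Pi+J).\tag{3.9}$$
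The chain rule, (3.7) and (3.8) give $|LP|\le C(R+J)$. So there is $C_3\ge1$ with
$$|Ly|+|LP|\le C_3(1+\Pi+J).\tag{3.10}$$

**Step 3: an auxiliary function.** Let $K=5C_3$, and let $M\ge1$ be a constant to be chosen. Put
$$\omega=\cosh(KP),\qquad\Theta=My+\omega,\qquad\Psi=e^\Theta,\qquad\xi=\|D\Theta\| .$$
By (3.10),
$$\Psi^{-1}L\Psi\ge\xi^2+K^2\omega\Pi^2-C_3(M+K\omega)(1+\Pi+J).$$
Since $\|Dy\|\ge1$,
$$M\le\xi+K\omega\Pi.\tag{3.11}$$
Therefore
$$\begin{aligned}C_3(M+K\omega)\Pi&\le\tfrac12\xi^2+\big(\tfrac12C_3^2+2C_3K\omega\big)\Pi^2+C_3K\omega\\&\le\tfrac12\big(\xi^2+K^2\omega\Pi^2\big)+C_3K\omega .\end{aligned}$$
By (3.11) and Cauchy–Schwarz, $\xi^2+K^2\omega\Pi^2\ge M^2/(1+\omega)$. Since also $K^2\omega\ge4$,
$$\Psi^{-1}L\Psi\ge\Pi^2+\frac{M^2}{4(1+\omega)}-C_3(M+2K\omega)-C_3(M+K\omega)J .$$

On $\mathcal R$, $\omega$ is bounded independently of $M$ and $\varepsilon$. Fix $M$ so large that the two middle terms on the right add up to at least $1$. From now on, constants may depend on $M$. On $\mathcal R$ we then have
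$$1\le\Psi\le C,\qquad\|D\Psi\|\le C(1+\Pi),\qquad L\Psi\ge1+\Pi^2-CJ.\tag{3.12}$$

**Step 4: the minimum principle.** Let $\chi=(N+1)\rho^{-2}\operatorname{dist}(\cdot,x_0)^2$, using the distance of the larger manifold, and set
$$\Phi=z+\chi-\delta\Psi .$$
We will choose $\delta>0$ small, and then $\varepsilon\le\delta^2$ small.

We have $\Phi(x_0,t_0)<N$. For small $\delta$, a minimum point of $\Phi$ on $\mathcal R$ therefore has $z+\chi<N+1$. So it is a local minimum in $\overline\Omega\times(0,T']$.

Suppose the minimum point lies in $\Omega$. From $D\Phi=0$ we get $\|Dz\|\le C\delta(1+\Pi)$, and so $J\le G^2+C\delta^2(1+\Pi^2)$. By (3.7)–(3.9) and (3.12),
$$\begin{aligned}0\le L\Phi&\le-2G^2+C\varepsilon(1+\Pi+J)-\delta(1+\Pi^2)+C\delta J\\&\le-(2-C\delta)G^2-\delta(1-C\delta)(1+\Pi^2).\end{aligned}$$
This is impossible for small $\delta$.

Suppose instead that it lies on $\partial\Omega$. There $\Psi$ is constant, so $\partial_Az=-\partial_A\chi=O(1)$. Differentiating $q=-\varepsilon\beta\sqrt z$ along the boundary gives $\partial_Aq=O(\varepsilon)$. Hence
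$$\partial_dz=-2\varepsilon^{-2}\hat\sigma^{AB}u_A\,\partial_Bq=O(\varepsilon^{-1}).$$
Since $P=0$ on the boundary, $\partial_d\Psi=M\varepsilon^{-2}\Psi$. Thus
$$\partial_d\Phi\le C\varepsilon^{-1}-\delta\varepsilon^{-2}<0$$
for small $\varepsilon$. This contradicts minimality, because $\partial_d$ points inward. ∎

*Proof of Proposition 7.* Let $\varepsilon^2=\min_{\overline\Omega\times[0,T']}W$, and fix $N\ge1$ with $N\ge c_1^{-1}\max(1+\alpha^2)$. If $\varepsilon<\varepsilon_0$, then Lemma 9 gives $W>\varepsilon^2/c_1$ on the compact set $\operatorname{supp}\alpha\times[0,T']$. Lemma 8 then forces $\varepsilon^2\ge c_1$. So in all cases $\varepsilon^2\ge\min\{\varepsilon_0^2,c_1\}$. ∎

## 4. Long-time behaviour

Differentiating $(P_k)$ and (2.1) in time gives
$$\mathcal Lu_t=2ke^{2ku}u_t^2,\qquad D_\gamma u_t=-\frac{\beta\,\langle D^\top u,D^\top u_t\rangle}{\sqrt{1-|D^\top u|^2}}\ \text{ on }\partial\Omega.\tag{4.1}$$

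### Proof of Theorem 4

By (2.2) with $w=u_0$, the space-time oscillation of $u$ on unit time intervals is uniformly bounded. Proposition 7 then gives $T=\infty$. The problem is invariant under adding constants to $u$, so all derivatives of $u$ are uniformly bounded for $t\ge1$.

By (4.1) and Lemma 6, $u_t$ converges exponentially to a constant $\lambda$ in every $C^l$. Integrating in time, $u-\lambda t$ converges exponentially to an admissible $w$ with $Q[w]=\lambda$.

Lemma 5 shows that $\lambda$ is unique. The difference of two solutions $w$ solves a linear oblique problem with no zeroth-order terms, so it is constant. ∎

### Proof of Theorem 1

Take $w,\lambda$ from Theorem 4 and put $\Lambda=\lambda+n$. The lower bound on $W$ is Proposition 7.

Let $\overline m(t)$ and $\underline m(t)$ be the maximum and minimum of $u(\cdot,t)-w$. Their difference is bounded. By (2.2),
$$(e^{2\overline m})'\le2\Lambda e^{-2w(\overline x)},\qquad(e^{2\underline m})'\ge2\Lambda e^{-2w(\underline x)}\tag{4.2}$$
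for almost every $t$, where $\overline x,\underline x$ are extremal points.

**The case $\Lambda>0$.** By (4.2), $e^{2u}$ is comparable to $1+t$, so $T=\infty$. Put $\tau=\frac12\log(2t)$ and $\tilde u=u-\tau$. For $t\ge1$, the function $\tilde u$ is bounded and solves
$$\tilde u_\tau=e^{-2\tilde u}(Q[\tilde u]+n)-1 .$$
So all its derivatives are bounded for large $\tau$.

At a spatial maximum of $u_t$, (4.1) gives $Du_t=0$ and $u_{tt}\le-2u_t^2$. Considering a positive maximum of $tu_t$ on $\overline\Omega\times[0,T']$, we deduce $2tu_t\le1$. That is, $\tilde u_\tau\le0$.

Hence $\tilde u$ converges, monotonically and therefore smoothly, to an admissible solution $w_+$ of $Q[w_+]+n=e^{2w_+}$. This solution is unique by Lemma 5. In particular $2tu_t\to1$ smoothly.

For large $t$ we may therefore define $z=1/(2u_t)-t$, a quantity also used in [KLS]. By (4.1),
$$\mathcal Lz+2\langle D\log u_t,Dz\rangle_a=0,$$
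and $z$ satisfies the same linear boundary condition as $u_t$. Since $e^{2u}\partial_t=e^{2\tilde u}\partial_\tau$, Lemma 6 applies in the time $\tau$. It gives $z=t_0+O(t^{-\delta})$ in every $C^l$. Thus
$$u_t=\frac1{2(t+t_0)}+O(t^{-2-\delta}),$$
and integration proves (1).

**The case $\Lambda=0$.** By (4.2), $u$ is bounded. So $T=\infty$ and all derivatives are bounded for $t\ge1$. We have $e^{2u}(u-w)_t=Q[u]-Q[w]$, and both $u$ and $w$ satisfy (2.1). Thus $u-w$ solves a linear problem as in Lemma 6, which proves (2).

**The case $\Lambda<0$.** Now (4.2) gives $(e^{2\overline m})'\le-c$ and $(e^{2\underline m})'\ge-C$. The first inequality forces $T<\infty$. Since $W$ is bounded below, $u$ is unbounded, so $\overline m\to-\infty$ as $t\to T$. Integrating both inequalities up to $T$ shows that $e^{2u}$ is comparable to $T-t$.

Put $\tau=-\frac12\log(2(T-t))$ and $\tilde u=u+\tau$. Then $\tilde u$ is bounded and
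$$\tilde u_\tau=e^{-2\tilde u}(Q[\tilde u]+n)+1,$$
so all its derivatives are bounded for large $\tau$.

We use an analogue of Huisken's monotone quantity [H]. Let $F'(s)=\exp(ns+\frac12e^{2s})$. Integration by parts gives
$$\frac d{d\tau}\left(\int_\Omega F'(\tilde u)\sqrt W+\int_{\partial\Omega}\alpha F(\tilde u)\right)=\int_\Omega\frac{F'(\tilde u)\,e^{2\tilde u}}{\sqrt W}\,\tilde u_\tau^2 .$$
The bracket is bounded, so $\tilde u_\tau$ is square integrable in space-time. Its derivatives are bounded, so $\tilde u_\tau\to0$ uniformly. This proves (3).

**The sign of $\Lambda$.** The divergence theorem, applied to $w$, gives
$$(\Lambda-n)\int_\Omega(1-|Dw|^2)^{-1/2}=\int_{\partial\Omega}\alpha .$$
So $\Lambda>0$ if $\int_{\partial\Omega}\alpha>-n|\Omega|$. Lemma 5 gives $\Lambda\ge\min(Q[u_0]+n)$ for every admissible $u_0$, which proves the mean convex criterion.

Let $\Omega$ be the ball of radius $R$ about $e_{n+1}$. A horizontal hyperplane meets $\Sigma$ with $\alpha=-\sinh R$, so $\Lambda=0$ for that angle. Finally, $\Lambda$ is strictly increasing in $\alpha$. Indeed, if $\alpha_1<\alpha_2$, then (2.1) shows that $w_1-w_2$ has no boundary maximum, and the strong maximum principle gives $\Lambda_1<\Lambda_2$. ∎

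## 5. Non-convex boundaries

We construct a $1$-Lipschitz function $\varphi$ that is lightlike along a boundary arc from $x_-$ to $x_+$. Barriers force any spacelike solution starting near $\varphi$ to rise at $x_+$ and to fall at $x_-$. This soon contradicts the Lipschitz bound.

### 5.1 The initial data

**Lemma 10.** *Every intrinsically $1$-Lipschitz function on $\overline\Omega$ is a uniform limit of admissible functions.*

*Proof.* Compose the function with a map $C^1$-close to the identity that pushes $\overline\Omega$ into $\Omega$. Then mollify, and multiply by a constant slightly less than $1$. This gives a smooth approximation $w$ with $|Dw|<1$.

On $\partial\Omega$ put $m=-\beta\sqrt{1-|D^\top w|^2}-\partial_dw$. Choose $\zeta\in C_c^\infty([0,\infty))$ with $\zeta(0)=0$, $\zeta'(0)=1$ and $-\delta\le\zeta'\le1$. Then
$$w+\eta\,\zeta(d/\eta)\,m(x')$$
satisfies (2.1). Where it differs from $w$, its gradient is within $O(\delta)+O_\delta(\eta)$ of the segment from $Dw(x')$ to $Dw(x')+m(x')\partial_d$. Both endpoints lie in the open unit ball. Choose $\delta$ small, and then let $\eta\to0$. ∎

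Let $\bar\beta=\max|\beta|<1$. Suppose $\mathrm{II}(e,e)<0$ for a unit vector $e$ at $x_*\in\partial\Omega$. Near $x_*$, let $\theta$ be the signed distance in $\partial\Omega$ from a hypersurface through $x_*$ normal to $e$. Then $\kappa=-\mathrm{II}(D\theta,D\theta)$ is positive near $x_*$, and the extension of $\theta$ satisfies
$$|D\theta|^2=1-2\kappa d+O(d^2).$$

Choose constants $b,b_1,b_2$ and a small intrinsic ball $B_{3\rho}(x_*)\subset\overline\Omega$ on which
$$\bar\beta\sqrt{2\kappa}<b<b_1<b_2<\sqrt{2\kappa},\qquad|D\theta|^2\le1-b_2^2d .$$
Take $x_\pm\in B_\rho(x_*)$ on the boundary gradient line of $\theta$ through $x_*$, with $\theta(x_+)>\theta(x_-)$. Let $\psi:\partial\Omega\to[-1,1]$ be smooth and equal to $\pm1$ near $x_\pm$. Define
$$\varphi=\theta+\tfrac23b_1\psi(x')\min\{d,d_0\}^{3/2}.$$
For small $d_0>0$, almost everywhere on $B_{3\rho}(x_*)$,
$$|D\varphi|^2\le1-b_2^2d+b_1^2d+C\sqrt{d_0}\,d\le1 .$$
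So $\varphi$ is $1$-Lipschitz on $B_\rho(x_*)$. Extend it from there to a $1$-Lipschitz function on $\overline\Omega$. Since $\varphi$ increases at unit speed along the arc from $x_-$ to $x_+$,
$$\varphi(x_+)-\varphi(x_-)\ge\operatorname{dist}_{\overline\Omega}(x_+,x_-).\tag{5.1}$$

### 5.2 The barrier

**Lemma 11.** *For every $Q_0>0$ there are a relatively open neighbourhood $V$ of $x_+$ in $\overline\Omega$ and a function $\phi\in C^1(\overline V)$ such that:*

(a) *$\phi\le\varphi$ on $\overline V$, with equality exactly at $x_+$.*

(b) *Near each point of $V\cap\Omega$ where $|D\phi|<1$, the function $\phi$ is smooth and $Q[\phi]\ge Q_0$.*

(c) *At each point of $V\cap\partial\Omega$ where $|D^\top\phi|<1$, we have $D_\gamma\phi<-\bar\beta\sqrt{1-|D^\top\phi|^2}$.*

*The same holds with $(\varphi,x_+)$ replaced by $(-\varphi,x_-)$.*

*Proof.* The last statement follows from the first by changing the signs of $\theta$ and $\psi$. Normalise $\theta(x_+)=0$ and write $\kappa_+=\kappa(x_+)$. Below, $o(1)$ refers to the limit $x\to x_+$.

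**Construction.** Let $x_1$ lie on the same gradient line, a small distance $\ell$ beyond $x_+$. Put
$$s=\ell-\operatorname{dist}_{\partial\Omega}(\cdot,x_1).$$
Near $x_+$, the function $s$ is smooth, $|D^\top s|=1$ on $\partial\Omega$, and $s\le\theta$. If $s=\theta=0$ at a boundary point, then the minimising geodesic from that point to $x_1$ is a gradient line of $\theta$. So the point is $x_+$.

Extend $s$ independently of $d$. In the larger manifold, consider the hypersurface
$$S=\{d=-s^3\}.$$
Let $r$ be the signed distance from $S$, with sign chosen so that
$$r=(1+o(1))(d+s^3).$$
Let $\vartheta$ be the signed distance within $S$ from $S\cap\{s=0\}$, with the sign of $s$. Extend $\vartheta$ to be constant along the normal geodesics of $S$.

The hypersurfaces $S$ and $\partial\Omega$ agree to second order at $x_+$, where $D\vartheta=D\theta$. Hence
$$\langle D\vartheta,Dr\rangle=0,\qquad|D\vartheta|^2=1-2\tilde\kappa r,\tag{5.2}$$
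with $\tilde\kappa$ smooth and $\tilde\kappa(x_+)=\kappa_+$. On $S$ we have $Dr=Dd+O(s^2)$. Therefore, near $x_+$,
$$\partial_d\vartheta=\langle D\vartheta,Dd-Dr\rangle=O(s^2+|d|).\tag{5.3}$$

Put $\kappa_1(x')=-\mathrm{II}(Ds,Ds)$, so that $\kappa_1(x_+)=\kappa_+$. The gradient of $s$ along $S$ has squared length $1+2\kappa_1s^3+O(s^4)$. So the gradient of $s-\frac14\kappa_1s^4$ along $S$ has length $1+O(s^4)$. This function has the same zero set as $\vartheta$ in $S$, and so differs from $\vartheta$ on $S$ by $O(|s|^5)$. Integrating (5.3) from $S$ gives, for $d\ge0$,
$$\vartheta=s-\tfrac14\kappa_1s^4+O(|s|^5+s^2d+d^2).\tag{5.4}$$

With $r_+=\max\{r,0\}$, define the $C^1$ function
$$\phi=\vartheta+\tfrac23b\,r_+^{3/2}+\tfrac12Kr_+^2 .$$
We choose $K$ large first, and then $V$ small.

**Proof of (a).** Fix $b'\in(b,b_1)$. Near $x_+$,
$$\tfrac23b\,r_+^{3/2}+\tfrac12Kr_+^2\le\tfrac23b'd^{3/2}+C|s|^{9/2}.$$
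By Young's inequality, $s^2d=o(s^4+d^{3/2})$. So (5.4) gives
$$\varphi-\phi\ge(\theta-s)+c\,(s^4+d^{3/2})$$
for some $c>0$. The right side is non-negative and vanishes only at $x_+$, where $\phi=\varphi=0$.

**Proof of (b).** Where $r\le0$, (5.2) gives $|D\phi|\ge1$. Where $r>0$, put $j(r)=b\sqrt r+Kr$. Then
$$D\phi=D\vartheta+jDr,\qquad1-|D\phi|^2=r\omega,\qquad\omega:=2\tilde\kappa-(b+K\sqrt r)^2 .$$
Take $V$ so small that $j\le1$ and $\omega\ge\frac12(2\kappa_+-b^2)>0$ there. With constants independent of $K$,
$$\Delta\phi=\Delta\vartheta+j\Delta r+j'\ge\frac b{2\sqrt r}+K-C,$$
and
$$\langle D\phi,D\log(r\omega)\rangle=\frac jr+\frac{2\langle D\phi,D\tilde\kappa\rangle-K(b+K\sqrt r)^2}{\omega}\le\frac b{\sqrt r}+K+C .$$
In $Q[\phi]=\Delta\phi-\frac12\langle D\phi,D\log(r\omega)\rangle$ the singular terms cancel. Thus $Q[\phi]\ge K/2-C$, which is at least $Q_0$ for large $K$.

**Proof of (c).** On $\partial\Omega$ we have $r=(1+o(1))s^3$. If $s\le0$, then (5.2) and (5.3) give
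$$|D^\top\phi|^2=1-2\tilde\kappa r+O(s^4)\ge1$$
near $x_+$. If $s>0$, then $s^2=o(\sqrt r)$, and so
$$D_\gamma\phi=-(b+o(1))\sqrt r,\qquad1-|D^\top\phi|^2=r\omega+(D_\gamma\phi)^2=(2\kappa_++o(1))\,r .$$
Since $b>\bar\beta\sqrt{2\kappa_+}$, this proves (c). ∎

### 5.3 Proof of Theorem 2

By Lemma 10, $\varphi$ is a uniform limit of admissible functions.

We first note that for each $\delta\in(0,1]$ there is $t_\delta>0$ such that
$$\|u_0-\varphi\|_\infty\le\delta\quad\Longrightarrow\quad\|u(\cdot,t)-\varphi\|_\infty\le2\delta\ \text{ for }t<\min\{T,t_\delta\}.\tag{5.5}$$
To see this, fix an admissible $w$ within $\delta/4$ of $\varphi$. As long as $\|u-\varphi\|_\infty\le2\delta$, inequality (2.2) and its counterpart for the minimum give $\|u-\varphi\|_\infty\le\frac32\delta+C_wt$. The constant $C_w$ does not depend on $u_0$, so (5.5) follows.

Apply Lemma 11 at both $x_+$ and $x_-$, with
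$$Q_0>n+\exp(2\|\varphi\|_\infty+4).$$
Choose $\delta\in(0,1]$ so that $\varphi-\phi\ge4\delta$ on $\overline V\setminus V$, and likewise for the barrier at $x_-$. Put $\eta_0=\min\{\delta,t_\delta\}$.

Let $\eta=\|u_0-\varphi\|_\infty<\eta_0$, and suppose that $T>\eta$. Fix $t_1$ with $\eta<t_1<\min\{T,\eta_0\}$. We claim that
$$u-\phi-t\ge-\eta\quad\text{on }\overline V\times[0,t_1].$$
This holds at $t=0$ by (a), and on $\overline V\setminus V$ by (5.5). If it fails, the minimum is attained at some $(x,t)$ with $x\in V$ and $t>0$. There are two cases.

* If $x\in\Omega$, then $D\phi=Du$ has length less than $1$, so (b) applies. We get $Q[u]\ge Q[\phi]\ge Q_0$ and $u_t\le1$. By the choice of $Q_0$, this contradicts $(P_k)$.
* If $x\in\partial\Omega$, then $D^\top\phi=D^\top u$ has length less than $1$, so (c) applies. We get $D_\gamma u\le D_\gamma\phi<-\bar\beta\sqrt{1-|D^\top u|^2}$, which contradicts (2.1).

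This proves the claim. The same argument applies to $-u$ near $x_-$, since $e^{2ku}(-u)_t=Q[-u]-kn$ and $-u$ satisfies (2.1) with $-\beta$ in place of $\beta$. Hence
$$u(x_+,t_1)\ge\varphi(x_+)+t_1-\eta,\qquad u(x_-,t_1)\le\varphi(x_-)-t_1+\eta .$$
By (5.1),
$$u(x_+,t_1)-u(x_-,t_1)>\operatorname{dist}_{\overline\Omega}(x_+,x_-),$$
which is impossible for a spacelike function. Therefore $T\le\eta$.

By (5.5), $u$ is bounded on $[0,T)$. The continuation criterion of Section 2 then gives $\inf W=0$. ∎

Corollary 3 follows from Theorems 1 and 2, since $\Lambda=n>0$ when $\alpha=0$.
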